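\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,geometry}
\usepackage[authoryear]{natbib}
\usepackage{babel}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

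\begin{document}
\title[Geometric ergodicity of the ensemble walk move]{Geometric ergodicity and
dimension dependence of the ensemble walk move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ensemble samplers avoid preconditioning by letting each of $N$ walkers borrow
its proposal covariance from $s$ of the others. The borrowed covariance can be
arbitrarily large or nearly singular, and it has been an open problem whether
the resulting walk move of Goodman and Weare is geometrically ergodic. We show
that for smooth, strongly log-concave targets in dimension $d$, and for their
bounded perturbations, this holds if and only if $N\geq d+s+1$. In particular,
it always fails when every other walker is used. For fixed $s$, including the
differential-evolution case $s=2$, and $N\geq16\,s\,d$, we also show that the
relaxation time is of order $d$ updates per walker whenever the target is
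well-conditioned in some linear coordinates. This order is optimal. The proofs
rest on a comparison between the curvature met by the proposals and the forces
acting on the walkers.
\end{abstract}

\maketitle

\section{Introduction}

The ensemble samplers of \citet{gw} are in routine use, largely through the
\texttt{emcee} package \citep{emcee}. They need no derivatives, and their
behaviour is unchanged by affine changes of variables. To sample from
\[
\pi(\dd x)\propto\exp(-U(x))\,\dd x,\qquad x\in\R^{d},
\]
the \emph{walk move} maintains $N$ walkers $X_{1},\ldots,X_{N}$. It selects a
walker $k$ and a set $S$ of $s$ other walkers, and applies to $X_{k}$ a Gaussian
random-walk Metropolis (RWM) step whose covariance is proportional to the
empirical covariance of $(X_{j})_{j\in S}$. For $s=2$, the proposal is
\[
X_{k}+\sigma\,Z\,(X_{a}-X_{b}),\qquad Z\sim\mathcal{N}(0,1).
\]
This is the side move of \citet{chen}, an affine-invariant form of the
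differential evolution sampler of \citet{terbraak}.

For RWM with a fixed proposal, sharp spectral gap estimates are available
\citep{alpw}. Much less is known for ensembles. \citet{chen} computed limiting
acceptance rates and jump distances for Gaussian targets at stationarity, and
found numerically that autocorrelation times grow linearly with $d$.
\citet{aldi} proved ergodicity of a related system of Langevin diffusions.
\citet{tanchen} recently proved geometric ergodicity of that system for
$N\geq d+2$, and of certain unadjusted discretizations, when $U$ has a bounded
Hessian and is strongly convex outside a compact set. They record geometric
ergodicity of the walk move as an open problem.

Two things can go wrong. The ensemble may be nearly flat, so that some direction
is hardly explored; this difficulty is shared with the diffusion. It may also be
so widely spread that almost every proposal is rejected. Indeed, the
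second-order term in the energy increment grows with the square of the diameter
of $(X_{j})_{j\in S}$, and so has no uniform bound even for a Gaussian target.

The second difficulty resembles the one met by ordinary RWM on a steep
potential. There, \citet{power} observed that unbounded curvature is harmless
if it is dominated by the force $\nabla U$: for one of the two antipodal
proposals $x\pm h$, the first-order term is favourable and pays for the
remainder. We carry this idea over to ensembles. The domination now fails for
individual walkers, since a walker at the mode feels no force at all. However,
in $\R^{d}$ only a limited number of forces can be orthogonal to the
displacements between the other walkers. In a large enough ensemble, the
domination therefore holds for \emph{some} walker.

Our first result answers the question of Tan and Chen for the walk move, on a
class of targets containing the one just described. For every proposal scale,
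Theorem~\ref{thm:threshold} shows that
\[
\text{the walk move is geometrically ergodic}\quad\Longleftrightarrow\quad N\geq d+s+1.
\]
Thus the choice $s=N-1$, which is the closest analogue of the diffusion, is not
geometrically ergodic for any $N$, even on a Gaussian target. The side move
needs exactly $d+3$ walkers.

Our second result is quantitative. Suppose that $U$ has condition number
$\kappa$ in some linear coordinates, which the algorithm need not know. For
fixed $s$, $N\geq16\,s\,d$ and $\sigma\asymp\kappa^{-1}d^{-1/2}$,
Theorem~\ref{thm:rate} shows that the kernel $P$ of a single update satisfies
\[
\frac{1}{\kappa^{3}\,d\,N}\lesssim\Gap(P)\lesssim\frac{\kappa}{d\,N}.
\]
This proves, for randomly ordered updates, the linear dependence on $d$ observed
by \citet{chen}. Some condition relating $N$ to $s\,d$ is needed for a
polynomial bound when $s$ is allowed to grow, since we also show that
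$\Gap(P)\leq\exp(-s\,d/N)$.

Both proofs bound the mass of a function on a bad set by its Dirichlet form, and
combine this with a Poincar\'e inequality on the remaining set. That scheme is
familiar from \citet{bbcg}. Other borrowed tools are credited where they are
used.

\section{Preliminaries}

\subsection{Notation}

We write $\nm{\cdot}$ for the Euclidean norm, $\nm{\cdot}_{2}$ for the $L^{2}$
norm under the relevant target, $\preceq$ for the positive semidefinite order,
and $\wedge$, $\vee$ for minimum and maximum. The density of $\pi$ is also
denoted by $\pi$. The letter $C$ denotes a finite constant which may change from
line to line and never depends on the test function $f$. In
Section~\ref{sec:threshold} it may depend on the target and on all parameters;
elsewhere it is numerical.

\begin{defn}
The potential $U$ is \emph{$\kappa$-conditioned} if it is twice continuously
differentiable and there is a positive definite matrix $H$ such that
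$H\preceq\nabla^{2}U(x)\preceq\kappa\,H$ for all $x$.
\end{defn}

Unless stated otherwise, $U$ is $\kappa$-conditioned. The algorithm commutes
with invertible affine maps, so in proofs we take $H=\Id$, $U(0)=0$ and
$\nabla U(0)=0$.

\subsection{The walk move}

Fix $N>d$, $2\leq s\leq N-1$ and $\sigma>0$. For an ensemble
$X\in(\R^{d})^{N}$ and a set $S$ of $s$ indices, write $X_{S}=(X_{j})_{j\in S}$
and
\[
\Sigma_{S}:=\sigma^{2}\binom{s}{2}^{-1}\sum_{\{a,b\}\subseteq S}(X_{a}-X_{b})(X_{a}-X_{b})^{\T}.
\]
This is $2\sigma^{2}$ times the sample covariance of $X_{S}$; other
normalizations amount to changing $\sigma$. For $a,b\in S$,
\begin{equation}\label{eq:sandwich}
(\sigma/s)^{2}(X_{a}-X_{b})(X_{a}-X_{b})^{\T}\preceq\Sigma_{S},\qquad
\tr\Sigma_{S}\leq\sigma^{2}\diam(X_{S})^{2}.
\end{equation}
The kernel $P$ draws $(k,S)$ uniformly subject to $k\notin S$, draws
$h\sim\mathcal{N}(0,\Sigma_{S})$, and replaces $X_{k}$ by $X_{k}+h$ with
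probability $1\wedge\{\pi(X_{k}+h)/\pi(X_{k})\}$. It is reversible with respect
to $\Pi:=\pi^{\otimes N}$. We write $\alpha_{k,S}(X)$ for the acceptance
probability averaged over $h$.

For $f\in L^{2}(\pi)$, a vector $v$ and a matrix $\Sigma\succeq0$, set
\[
D_{v}(f):=\int\{f(x+v)-f(x)\}^{2}\,\{\pi(x)\wedge\pi(x+v)\}\,\dd x,\qquad
E_{\Sigma}(f):=\tfrac12\,\E(D_{h}(f)),
\]
where $h\sim\mathcal{N}(0,\Sigma)$. Thus $D_{-v}=D_{v}$, and $E_{\Sigma}$ is the
Dirichlet form of RWM. For $f\in L^{2}(\Pi)$, let $\cE_{k,S}(f)$ be obtained by
applying $E_{\Sigma_{S}}$ in the variable $X_{k}$ and integrating the other
walkers against $\pi$. The Dirichlet form $\cE$ of $P$ is the average of the
$\cE_{k,S}$, and
\[
\Gap(P):=\inf\{\cE(f):\Var_{\Pi}(f)=1\}.
\]
Since $\Sigma_{S}$ does not depend on $X_{k}$, inequalities for $E_{\Sigma}$ can
be applied with the other walkers held fixed, and then integrated. We do this
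without further comment.

We call $P$ \emph{geometrically ergodic} if there is $\rho<1$ such that
$\nm{P^{n}(X,\cdot)-\Pi}_{\mathrm{TV}}\leq M(X)\,\rho^{n}$ for all $n$, with $M$
finite $\Pi$-almost everywhere. For a reversible kernel, this is equivalent to
having norm less than one on the centred functions in $L^{2}(\Pi)$
\citep{rr,rt01}. Gaussian RWM kernels are positive operators
\citep[cf.][]{baxendale}: write
$\pi(x)\wedge\pi(y)=\int_{0}^{\infty}\mathbf{1}\{\pi(x)>r\}\mathbf{1}\{\pi(y)>r\}\,\dd r$,
and use that convolution with $\mathcal{N}(0,\Sigma)$ is positive semidefinite.
Hence $P$ is positive, and it is geometrically ergodic exactly when $\Gap(P)>0$.

\subsection{Curvature and force}

For a proposal covariance $\Sigma$, define the \emph{force} and the
\emph{curvature} by
\[
F_{\Sigma}(x):=\{\nabla U(x)^{\T}\,\Sigma\,\nabla U(x)\}^{1/2},\qquad
Q_{\Sigma}:=\kappa\tr\Sigma.
\]
They measure the two terms in the bound
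\begin{equation}\label{eq:taylor}
U(x+h)-U(x)\leq\ip{\nabla U(x)}{h}+\kappa\nm{h}^{2}/2.
\end{equation}
For an ensemble, we abbreviate $g_{k}:=\nabla U(X_{k})$,
$F_{k,S}:=F_{\Sigma_{S}}(X_{k})$ and $Q_{S}:=Q_{\Sigma_{S}}$.

The next lemma adapts the acceptance argument of \citet{power}. When the force
dominates, the favourable proposal is accepted and also lowers the energy
substantially. We record this as a functional inequality.

\begin{lem}\label{lem:descent}
Let $w\geq0$ be bounded and measurable, and vanish outside
$\{F_{\Sigma}\geq32\,Q_{\Sigma}\}$. Then
\[
\int w\,f^{2}\,\dd\pi\leq32\,\sup(w)\,E_{\Sigma}(f)
+16\,\sup\bigl(w\,e^{-F_{\Sigma}/2}\bigr)\,\nm{f}_{2}^{2}.
\]
\end{lem}

\begin{proof}
Fix $x$ with $w(x)>0$, and let $h\sim\mathcal{N}(0,\Sigma)$. By Markov's
inequality, the event
\[
A_{x}:=\{\ip{\nabla U(x)}{h}\leq-F_{\Sigma}(x),\ \kappa\nm{h}^{2}\leq32\,Q_{\Sigma}\}
\]
has probability at least $0.158-1/32>1/8$. Hence
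\[
f(x)^{2}\leq16\,\E\bigl(\mathbf{1}_{A_{x}}\bigl[\{f(x+h)-f(x)\}^{2}+f(x+h)^{2}\bigr]\bigr).
\]
On $A_{x}$, \eqref{eq:taylor} gives $\pi(x)\leq e^{-F_{\Sigma}(x)/2}\,\pi(x+h)$.
Multiply the display by $w(x)\,\pi(x)$ and integrate.
\end{proof}

\subsection{Antipodal paths}

Choosing the better of two opposite points also allows moves to be concatenated,
with no bound on the force.

\begin{lem}\label{lem:shift}
Let $v,w\in\R^{d}$ and $\Sigma\succeq0$.
\begin{enumerate}
\item[(i)] $D_{jv}\leq j^{2}D_{v}$ for every integer $j$.
\item[(ii)] $D_{v+w}\leq4\exp(\kappa\nm{v}\nm{w}/2)\,(D_{v}+D_{w})$.
\item[(iii)] If $vv^{\T}\preceq\Sigma$, then $D_{v}\leq100\exp(3\,Q_{\Sigma})\,E_{\Sigma}$.
\item[(iv)] $E_{t^{2}\Sigma}\leq t^{-\operatorname{rank}\Sigma}\,E_{\Sigma}$ for $0<t\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
On a segment, $\pi$ is at least the smaller of its values at the endpoints. Part
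(i) follows by telescoping and the Cauchy--Schwarz inequality.

For (ii), the points $x+v$ and $x+w$ are antipodal about $x+(v+w)/2$, and
\[
U(x+v)+U(x+w)\leq U(x)+U(x+v+w)+\kappa\nm{v}\nm{w}.
\]
One of them, say $z$, therefore satisfies
$\pi(z)\geq e^{-\kappa\nm{v}\nm{w}/2}\{\pi(x)\wedge\pi(x+v+w)\}$. Split the
increment of $f$ at $z$, bound the result by the sum over both candidates for
$z$, and integrate.

For (iii), write $v=\Sigma^{1/2}u$ with $\nm{u}\leq1$, and $h=\Sigma^{1/2}Z$
with $Z\sim\mathcal{N}(0,\Id)$. The event
$A:=\{\ip{Z}{u}\geq0,\ \kappa\nm{h}^{2}\leq4Q_{\Sigma}\}$ has probability at
least $1/4$. On $A$ we have $\kappa\nm{h}\nm{v-h}\leq6Q_{\Sigma}$, and the
standard Gaussian density at $Z$ is at most $e^{1/2}$ times its value at $u-Z$.
The latter gives $\E(\mathbf{1}_{A}D_{v-h})\leq e^{1/2}\,\E(D_{h})$. Applying
(ii) to $v=h+(v-h)$ and averaging over $A$ yields
$D_{v}\leq32\,(1+e^{1/2})\,e^{3Q_{\Sigma}}E_{\Sigma}$.

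Part (iv) is a comparison of Gaussian densities on the range of $\Sigma$.
\end{proof}

The same choice shows that a walker cannot be confined to a thin slab which it
is able to cross.

\begin{lem}\label{lem:slab}
Let $u$ be a unit vector, $b\in\R$, $w>0$ and
$B:=\{x:|\ip{x}{u}-b|\leq w\}$. If $J\geq1$ is an integer with
$9\,\kappa\,J^{2}w^{2}\leq1$, then
\[
\int_{B}f^{2}\,\dd\pi\leq8\,J^{2}\,D_{3wu}(f)+\frac{4}{J}\,\nm{f}_{2}^{2}.
\]
\end{lem}

\begin{proof}
Put $v=3wu$. Given $x$, choose the sign for which
$\ip{\nabla U(x)}{\pm v}\leq0$. With this sign, \eqref{eq:taylor} gives
$\pi(x)\leq2\,\pi(x\pm jv)$ for $1\leq j\leq J$. Averaging over these $j$, and
then including both signs,
\[
(f^{2}\pi)(x)\leq\frac{4}{J}\sum_{1\leq|j|\leq J}
\Bigl[\{f(x+jv)-f(x)\}^{2}\{\pi(x)\wedge\pi(x+jv)\}+(f^{2}\pi)(x+jv)\Bigr].
\]
Integrate over $B$, using Lemma~\ref{lem:shift}(i) and the disjointness of the
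sets $B+jv$.
\end{proof}

\section{The critical ensemble size}\label{sec:threshold}

\subsection{Frozen ensembles}

We first construct ensembles in which every force vanishes while the curvature
is large. The construction is the classical one for an Auerbach basis.

\begin{lem}\label{lem:frozen}
For every $\delta>0$, there is an ensemble $X^{*}$ with $X_{j}^{*}=0$ for $j>d$,
and an open neighbourhood $O$ of $X^{*}$, such that $\alpha_{k,S}\leq\delta$ on
$O$ whenever $S$ meets $\{1,\ldots,d\}$ and $k\notin S$.
\end{lem}

\begin{proof}
For $L>0$, choose $x_{1},\ldots,x_{d}$ in the convex body $\{U\leq L\}$ to
maximize $|\det(x_{1},\ldots,x_{d})|$. Each $x_{k}$ maximizes over this body a
nonzero linear functional which vanishes at the other $x_{j}$. Hence
$U(x_{k})=L$ and $\ip{\nabla U(x_{k})}{x_{j}}=0$ for $j\neq k$. It follows that
$\nm{x_{k}}^{2}\geq2L/\kappa$ and
\[
\kappa\nm{x_{k}}\nm{x_{k}-x_{j}}\geq\ip{\nabla U(x_{k})}{x_{k}-x_{j}}\geq\nm{x_{k}}^{2}.
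\]
The mutual distances of $0,x_{1},\ldots,x_{d}$ thus tend to infinity with $L$.

Take $X^{*}=(x_{1},\ldots,x_{d},0,\ldots,0)$. Here
$\ip{g_{k}}{X_{j}^{*}}=0$ for all $j\neq k$, so every proposal increment $h$ for
walker $k$ is orthogonal to $g_{k}$. By strong convexity,
\[
\alpha_{k,S}(X^{*})\leq\E\bigl(e^{-\nm{h}^{2}/2}\bigr)
=\det(\Id+\Sigma_{S})^{-1/2}\leq(1+\tr\Sigma_{S})^{-1/2}.
\]
If $S$ meets $\{1,\ldots,d\}$, this is below $\delta$ for large $L$. Finally,
$\alpha_{k,S}$ is continuous.
\end{proof}

Rejection probabilities close to one are a well-known obstruction to geometric
ergodicity \citep{rt96}. This handles $N<d+s$. When $N=d+s$, some proposals are
still accepted, but they can be made arbitrarily short.

\begin{prop}\label{prop:upper}
It always holds that $\Gap(P)\leq\exp(-s\,d/N)$. If $N\leq d+s$, then
$\Gap(P)=0$.
\end{prop}

\begin{proof}
The set $S$ misses $\{1,\ldots,d\}$ with probability
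$p=\binom{N-d}{s}/\binom{N}{s}\leq(1-d/N)^{s}$. With $O$ as in
Lemma~\ref{lem:frozen}, we have $\cE(\mathbf{1}_{O})\leq(p+\delta)\,\Pi(O)$.
Shrinking $O$ and letting $\delta\to0$ gives $\Gap(P)\leq p$. This proves the
first claim, and the second when $N<d+s$.

For $N=d+s$, take
\[
f(X)=\varphi(X_{1},\ldots,X_{d})\,\mathbf{1}\{\nm{X_{j}}\leq\eta\text{ for all }j>d\},
\]
where $\varphi$ is a fixed nonzero Lipschitz function such that $f$ is supported
in $O$ for small $\eta$. If $S$ meets $\{1,\ldots,d\}$, then
$\cE_{k,S}(f)\leq2\int f^{2}\alpha_{k,S}\,\dd\Pi\leq2\delta\nm{f}_{2}^{2}$.
Otherwise $S=\{d+1,\ldots,N\}$ and $k\leq d$. The move then leaves the indicator
unchanged, and $\tr\Sigma_{S}\leq4\sigma^{2}\eta^{2}$ where the indicator is
nonzero. Hence $\cE_{k,S}(f)\leq C\eta^{2}\nm{f}_{2}^{2}$, with $C$ independent
of $\eta$. Since $\Var_{\Pi}(f)\geq\{1-\Pi(f\neq0)\}\nm{f}_{2}^{2}$, letting
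$\eta\to0$ gives $\Gap(P)\leq2\delta$.
\end{proof}

\subsection{Controlled sets}

For the converse, we cover the complement of a compact set by sets on which
slowly varying functions cannot concentrate.

\begin{defn}
A measurable set $\mathcal{A}$ of ensembles is \emph{$\theta$-controlled} if
there is $C<\infty$ such that
$\int_{\mathcal{A}}f^{2}\,\dd\Pi\leq C\,\cE(f)+\theta\,\nm{f}_{2}^{2}$ for all
$f\in L^{2}(\Pi)$.
\end{defn}

The parameters $\theta$ add under finite unions. Let $\mathcal{M}$ be the open
set of ensembles which affinely span $\R^{d}$. An ensemble is in \emph{general
position} if every set of at most $d+1$ walkers is affinely independent; this
holds almost everywhere.

The first family of sets consists of ensembles with a strong force:
\[
\mathcal{D}(j,L):=\{X:F_{k,S}\geq L\vee(Q_{S}/j)\text{ for some }S\text{ and }k\notin S\}.
\]
The second consists of ensembles with a flat cluster. For $X$ in general
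position and $2\leq|T|\leq d+1$, consider the shortest altitude of the simplex
$X_{T}$, with ties broken by index. Let $p_{T}$ be its foot, $w_{T}>0$ its
length, and $u_{T}$ the unit vector from $p_{T}$ towards the vertex. Let
$\mathcal{T}(j,\varepsilon)$ be the set of such $X$ for which there are index
sets $T\subseteq A$ and an index $k\notin A$ with
\[
|A|\geq s,\qquad\diam(X_{A})\leq j,\qquad
|\ip{X_{k}-p_{T}}{u_{T}}|\leq w_{T}\leq\varepsilon.
\]

\begin{lem}\label{lem:combination}
Let $|A|\geq s$ and $\diam(X_{A})\leq\Lambda$, and let
$v=\sum_{a,b\in A}\beta_{ab}(X_{a}-X_{b})$ with $|\beta_{ab}|\leq\Lambda$. Then
$D_{v}\leq C\sum_{S\subseteq A}E_{\Sigma_{S}}$, where $C$ depends only on
$\Lambda,N,\sigma,\kappa$.
\end{lem}

\begin{proof}
Each pair $\{a,b\}$ lies in some $S\subseteq A$, and
$Q_{S}\leq\kappa\sigma^{2}\Lambda^{2}$. By \eqref{eq:sandwich},
Lemma~\ref{lem:shift}(iii) applies to
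$\beta_{ab}(X_{a}-X_{b})/\lceil s\Lambda/\sigma\rceil$. Now use
Lemma~\ref{lem:shift}(i), and add the terms using Lemma~\ref{lem:shift}(ii).
\end{proof}

\begin{lem}\label{lem:controlled}
Let $j\geq1$ and $\theta>0$. Then $\mathcal{D}(j,L)$ is $\theta$-controlled for
large $L$, and $\mathcal{T}(j,\varepsilon)$ is $\theta$-controlled for small
$\varepsilon$.
\end{lem}

\begin{proof}
There are finitely many choices of indices, so we may fix them. For the first
set, put $t=1/(32j)$. The covariance $t^{2}\Sigma_{S}$ has force $t\,F_{k,S}$ and
curvature $t^{2}Q_{S}$, and on the set in question
$t\,F_{k,S}\geq(t\,L)\vee(32\,t^{2}Q_{S})$. Lemmas~\ref{lem:descent}
and~\ref{lem:shift}(iv) give control with parameter $16\,e^{-tL/2}$.

For the second set, let $X_{a}$ be the vertex of the shortest altitude. The
barycentric coordinate of any other vertex $X_{b}$ vanishes at $X_{a}$. Its
Lipschitz constant on the affine hull of $X_{T}$ is the reciprocal of the
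altitude at $X_{b}$, and so is at most $1/w_{T}$. Its value $\beta_{b}$ at
$p_{T}$ therefore satisfies $|\beta_{b}|\leq1$, and
\[
w_{T}\,u_{T}=\sum_{b\in T\setminus\{a\}}\beta_{b}\,(X_{a}-X_{b}).
\]
Thus Lemma~\ref{lem:combination} bounds $D_{3w_{T}u_{T}}$. Apply
Lemma~\ref{lem:slab} to walker $k$, first taking $J$ large and then
$\varepsilon$ so small that $9\kappa J^{2}\varepsilon^{2}\leq1$.
\end{proof}

\subsection{Ensembles without a strong force}

The next lemma determines the threshold. In the absence of a strong force, each
outlying walker uses up one dimension. Enough walkers then remain in a bounded
cluster for that cluster to move by itself.

\begin{lem}\label{lem:cover}
Let $N\geq d+s+1$, and let $(L_{j})$ and $(\varepsilon_{j})$ be positive
sequences. There are an integer $n$ and a compact set
$\mathcal{K}\subset\mathcal{M}$ such that every ensemble in general position
lies in
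\[
\mathcal{K}\cup\bigcup_{j\leq n}\bigl\{\mathcal{D}(j,L_{j})\cup\mathcal{T}(j,\varepsilon_{j})\bigr\}.
\]
\end{lem}

\begin{proof}
Suppose not. Exhausting $\mathcal{M}$ by compact sets, we obtain ensembles
$X^{(n)}$ in general position, with no subsequence converging in $\mathcal{M}$,
such that $X^{(n)}$ lies outside $\mathcal{D}(j,L_{j})$ and
$\mathcal{T}(j,\varepsilon_{j})$ for $j\leq n$. We suppress $n$ and pass to
subsequences freely.

Let $r$ be the maximum of $1$ and the smallest diameter of a set of $s+1$
walkers. We may assume that the minimizing set is fixed and contains walker $1$,
and that $r$ converges in $[1,\infty]$. We may also assume that each
$(X_{a}-X_{1})/r$ either converges to a point $y_{a}$ or tends to infinity. Call
$a$ \emph{near} or \emph{far} accordingly. The set $A$ of near walkers has at
least $s+1$ elements. Let $m$ be the affine dimension of $(y_{a})_{a\in A}$, and
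let $I\subseteq A$ index an affine basis, so that $|I|=m+1$. Put
$R_{a}:=r\vee\nm{X_{a}-X_{1}}$.

Given distinct $k,a,b$, complete $\{a,b\}$ to a set $S\not\ni k$ using $s-2$ near
walkers. Then $\diam(X_{S})=O(R_{a}\vee R_{b})$. For $n\geq j$,
\eqref{eq:sandwich} gives
\[
|\ip{g_{k}}{X_{a}-X_{b}}|\leq(s/\sigma)\,F_{k,S}
\leq(s/\sigma)\bigl\{L_{j}+\kappa\sigma^{2}\diam(X_{S})^{2}/j\bigr\}.
\]
As $j$ is arbitrary,
\begin{equation}\label{eq:weak}
\ip{g_{k}}{X_{a}-X_{b}}=
\begin{cases}
O(R_{a}^{2}\vee R_{b}^{2})&\text{always},\\
o(R_{a}^{2}\vee R_{b}^{2})&\text{if }R_{a}\vee R_{b}\to\infty.
\end{cases}
\end{equation}

\emph{Step 1: at most $d-m$ walkers are far.} Otherwise, $I$ together with
$d-m+1$ far walkers gives $d+2$ points of $\R^{d}$. They satisfy a relation
$\sum\beta_{a}=0$, $\sum\beta_{a}X_{a}=0$, which we normalize by
$\max_{a}|\beta_{a}|R_{a}^{2}=1$. In the identity
\[
\sum_{a}\beta_{a}\,r^{2}\,\bigl(1,(X_{a}-X_{1})/r\bigr)=0,
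\]
each far term has norm at most $2r/R_{a}\to0$. The vectors $(1,y_{a})$, $a\in I$,
are linearly independent, so $\beta_{a}r^{2}\to0$ for $a\in I$. The maximum in
the normalization is therefore attained at a far walker $k$, which we may take
to be fixed.

Let $b,b'$ be distinct near walkers. In
$\sum_{a}\beta_{a}\ip{g_{k}}{X_{a}-X_{b}}=0$, every term with $a\neq k$ tends to
zero, by the first line of \eqref{eq:weak} if $a$ is near and by the second if
$a$ is far. Hence $\ip{g_{k}}{X_{k}-X_{b}}=o(R_{k}^{2})$. Also
$\ip{g_{b'}}{X_{k}-X_{b}}=o(R_{k}^{2})$ by \eqref{eq:weak}. This contradicts
\[
\ip{g_{k}-g_{b'}}{X_{k}-X_{b}}
\geq\nm{X_{k}-X_{b'}}^{2}-\kappa\nm{X_{k}-X_{b'}}\nm{X_{b}-X_{b'}}
=(1+o(1))\,R_{k}^{2}.
\]
We conclude that $|A|\geq N-d+m\geq m+s+1$.

\emph{Step 2: $r$ is bounded.} Suppose that $r\to\infty$, and let
$k,l\in A\setminus I$. The vectors $(g_{k}-g_{l})/r$ are bounded. By
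\eqref{eq:weak}, any limit point $\gamma$ is orthogonal to $y_{a}-y_{b}$ for all
$a,b\in I$, and hence to $y_{k}-y_{l}$. Strong convexity gives
$\ip{\gamma}{y_{k}-y_{l}}\geq\nm{y_{k}-y_{l}}^{2}$, so $y_{k}=y_{l}$. Thus the
walkers in $A\setminus I$, of which there are at least $s$, share a limit $p$.

Choose $i\in I$ for which the barycentric coordinate of $p$ is nonzero, and
distinct $k,l\in A\setminus I$. Replacing $i$ by $k$ gives another affine basis,
which contains neither $i$ nor $l$. The same argument shows that
$y_{i}=y_{l}=p$. We have found $s+1$ walkers of diameter $o(r)$, contrary to the
definition of $r$.

\emph{Step 3: $m<d$ is impossible.} Suppose that $m<d$. Choose $T\subset A$ with
$|T|=m+2$ so that the simplex $X_{T}$ has maximal $(m+1)$-dimensional volume.
Since $|A|\geq m+3$, there is $k\in A\setminus T$. Any $m+2$ of the $y_{a}$ are
affinely dependent and $r$ is bounded, so $w_{T}\to0$. By maximality, $X_{k}$ is
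within distance $w_{T}$ of the affine hull of the base of the shortest altitude.
Hence $|\ip{X_{k}-p_{T}}{u_{T}}|\leq w_{T}$. The set $A\setminus\{k\}$ contains
$T$, has at least $s$ elements, and has diameter bounded by some fixed integer
$j$. Thus $X\in\mathcal{T}(j,\varepsilon_{j})$ for large $n$, a contradiction.

\emph{Step 4: $m=d$ is impossible.} In this case no walker is far, so the
ensemble has bounded diameter. For $k\notin I$, applying \eqref{eq:weak} with
$a,b\in I$ shows that $g_{k}$ is bounded. Since $\nm{X_{k}}\leq\nm{g_{k}}$, the
whole ensemble is bounded. A subsequence converges, and its limit lies in
$\mathcal{M}$ because $m=d$. This contradicts the choice of the sequence.
\end{proof}

\subsection{A criterion for geometric ergodicity}

It remains to treat the compact set.

\begin{lem}\label{lem:local}
Let $N\geq d+2$, and let $\mathcal{K}\subset\mathcal{M}$ be compact. For every
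$f\in L^{2}(\Pi)$ there is a number $\bar f$ such that
$\int_{\mathcal{K}}(f-\bar f)^{2}\,\dd\Pi\leq C\,\cE(f)$.
\end{lem}

\begin{proof}
Write $X\sim Y$ if there are bounded open sets $O\ni X$ and $O'\ni Y$ such that
\[
\int_{O}\int_{O'}\{f(X')-f(Y')\}^{2}\,\dd Y'\,\dd X'\leq C\,\cE(f)\qquad\text{for all }f.
\]
This relation is symmetric. It is also transitive, as one sees by intersecting
the two neighbourhoods of the middle point.

Let $X\in\mathcal{M}$, labelled so that its last $d+1$ walkers are affinely
independent. For almost every $Y$, each of the families
$(Y_{1},\ldots,Y_{k-1},X_{k+1},\ldots,X_{N})$ affinely spans $\R^{d}$, since
$N-1\geq d+1$. For $(X',Y')$ near $(X,Y)$, pass from $X'$ to $Y'$ by replacing
the walkers in order. The $k$th displacement is a combination, with uniformly
bounded coefficients, of differences of the other $N-1$ current walkers. Apply
Lemma~\ref{lem:combination} to each replacement and integrate over the
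displacement. As $\pi$ is bounded below on bounded sets, this gives $X\sim Y$.

By transitivity, any two points of $\mathcal{M}$ are related. Fix one point of
$\mathcal{M}$, and cover $\mathcal{K}$ by finitely many of the corresponding sets
$O$. Take $\bar f$ to be the Lebesgue average of $f$ over the intersection of the
sets $O'$, and apply Jensen's inequality.
\end{proof}

\begin{thm}\label{thm:threshold}
Let $U$ be the sum of a $\kappa$-conditioned potential and a bounded measurable
function, and let $\sigma>0$. The walk move $P$ has a positive spectral gap, or
equivalently is geometrically ergodic, if and only if $N\geq d+s+1$.
\end{thm}

\begin{proof}
A bounded change of $U$ changes $\cE(f)$ and
$\Var_{\Pi}(f)=\inf_{c}\int(f-c)^{2}\,\dd\Pi$ by factors bounded above and below.
We may therefore assume that $U$ is $\kappa$-conditioned. Necessity is
Proposition~\ref{prop:upper}.

For sufficiency, use Lemma~\ref{lem:controlled} to choose $L_{j}$ and
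$\varepsilon_{j}$ so that $\mathcal{D}(j,L_{j})$ and
$\mathcal{T}(j,\varepsilon_{j})$ are $2^{-j-2}$-controlled. By
Lemma~\ref{lem:cover}, the complement of some compact
$\mathcal{K}\subset\mathcal{M}$ is $1/2$-controlled. With $\bar f$ as in
Lemma~\ref{lem:local},
\[
\nm{f-\bar f}_{2}^{2}\leq C\,\cE(f)+\tfrac12\,\nm{f-\bar f}_{2}^{2},
\]
and so $\Var_{\Pi}(f)\leq2C\,\cE(f)$.
\end{proof}

\begin{rem}
The same threshold governs exponential convergence in $L^{2}(\Pi)$ when the
walkers are updated in a fixed order. Let $P_{k}$ be the update of walker $k$,
averaged over $S$, with Dirichlet form $\cE_{k}$. Put $f_{0}=f$ and
$f_{k}=P_{k}f_{k-1}$. Since $P_{k}$ is a positive contraction,
\[
\nm{f_{k}-f_{k-1}}_{2}^{2}\leq\cE_{k}(f_{k-1})\leq\nm{f_{k-1}}_{2}^{2}-\nm{f_{k}}_{2}^{2}.
\]
Hence $\cE_{k}(f)^{1/2}\leq\sum_{i\leq k}\cE_{i}(f_{i-1})^{1/2}$, and
$\cE(f)\leq N(\nm{f}_{2}^{2}-\nm{f_{N}}_{2}^{2})$. A sweep thus has squared norm
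at most $1-\Gap(P)/N$ on centred functions. Conversely,
$\nm{f-f_{N}}_{2}\leq\sum_{k}\nm{f-P_{k}f}_{2}\leq N\cE(f)^{1/2}$, so the sweep
has spectral radius one on centred functions when $\Gap(P)=0$.
\end{rem}

\section{Dependence on the dimension}\label{sec:rate}

We now replace the compactness argument by explicit estimates, at the cost of
using more walkers.

\subsection{Moves along a frame}

For small $s$, each proposal has low rank. To combine many such proposals, we
use three known inequalities.

First, let $\mu\propto e^{-W}$ on $\R^{m}$, with $\nabla^{2}W\succeq\Id$ and
$\partial_{jj}W\leq2$ for every $j$. Writing $\Var_{j}$ for the variance given
all coordinates but the $j$th,
\begin{equation}\label{eq:gibbs}
\Var_{\mu}(f)\leq2\sum_{j}\E_{\mu}(\Var_{j}f).
\end{equation}
This is the spectral gap bound for the Gibbs sampler due to \citet{alz}. For
completeness, here is a proof by the standard $L^{2}$ duality method. After
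mollification we may take $W$ smooth. Put
$\mathcal{L}_{j}=\partial_{jj}-(\partial_{j}W)\,\partial_{j}$ and
$\mathcal{L}=\sum_{j}\mathcal{L}_{j}$. For smooth compactly supported $\varphi$,
Bochner's identity gives
\[
\sum_{j}\int(\mathcal{L}_{j}\varphi)^{2}\,\dd\mu
=\sum_{j}\int\bigl\{(\partial_{jj}\varphi)^{2}+\partial_{jj}W\,(\partial_{j}\varphi)^{2}\bigr\}\,\dd\mu
\leq2\int(\mathcal{L}\varphi)^{2}\,\dd\mu.
\]
Since $\mathcal{L}_{j}\varphi$ has mean zero given the other coordinates,
$(\int f\,\mathcal{L}\varphi\,\dd\mu)^{2}\leq
2\nm{\mathcal{L}\varphi}_{2}^{2}\sum_{j}\E_{\mu}(\Var_{j}f)$. The functions
$\mathcal{L}\varphi$ are dense among the centred functions in $L^{2}(\mu)$
\citep{cfm}, and \eqref{eq:gibbs} follows.

Secondly, for $\mu\propto e^{-W}$ on $\R$ with $1\leq W''\leq2$, RWM with
$\mathcal{N}(0,1)$ increments has spectral gap at least a positive numerical
constant. This is a case of Theorem~1 of \citet{alpw}.

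Thirdly, let $V_{\Sigma}(f):=\E(\Var(f(\xi)\mid\xi+h))$, where $\xi\sim\pi$ and
$h\sim\mathcal{N}(0,\Sigma)$ are independent. This is the Dirichlet form of the
proximal sampler, and it is nondecreasing in $\Sigma$. As $\pi$ has Poincar\'e
constant at most one, the $\chi^{2}$ contraction of \citet{ccsw} gives
\begin{equation}\label{eq:prox}
\Var_{\pi}(f)\leq(1+1/t)\,V_{t\Id}(f),\qquad t>0.
\end{equation}

\begin{lem}\label{lem:frame}
For $1\leq j\leq m$, let $v_{j}v_{j}^{\T}\preceq\Sigma_{j}$ and
$Q_{\Sigma_{j}}\leq1$. If $\sum_{j}v_{j}v_{j}^{\T}\succeq t\,\Id$ with $t>0$,
then for every $v\in\R^{d}$,
\[
\Var_{\pi}(f)\leq C\Bigl(1+\frac{1}{t}\Bigr)\sum_{j}E_{\Sigma_{j}}(f),\qquad
D_{v}(f)\leq C\Bigl(1+\frac{\nm{v}^{2}}{t}\Bigr)\sum_{j}E_{\Sigma_{j}}(f).
\]
\end{lem}

\begin{proof}
Let $Z\sim\mathcal{N}(0,\Id_{m})$ be independent of $\xi\sim\pi$, and put
$Y=\xi+\sum_{j}Z_{j}v_{j}$. Given $Y$, the vector $Z$ has potential
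$U(Y-\sum_{j}z_{j}v_{j})+\nm{z}^{2}/2$. Since $\kappa\nm{v_{j}}^{2}\leq1$,
\eqref{eq:gibbs} applies. Conditioning on $Y$ and $(Z_{i})_{i\neq j}$ amounts to
conditioning on $\xi+Z_{j}v_{j}$ and on independent noise. Therefore
\[
V_{t\Id}(f)\leq\E(\Var(f(\xi)\mid Y))\leq2\sum_{j}V_{v_{j}v_{j}^{\T}}(f).
\]
Given $\xi+Z_{j}v_{j}$, the potential of $Z_{j}$ has second derivative in
$[1,2]$. Apply the one-dimensional RWM bound to this conditional law and
integrate. With $\phi$ the standard Gaussian density and
$\zeta\sim\mathcal{N}(0,1)$, this gives
\begin{align*}
V_{v_{j}v_{j}^{\T}}(f)
&\leq C\,\E\iint\{f(x-\zeta v_{j})-f(x)\}^{2}
\bigl[\{\pi(x)\phi(z)\}\wedge\{\pi(x-\zeta v_{j})\phi(z+\zeta)\}\bigr]\,\dd z\,\dd x\\
&\leq C\,\E(D_{\zeta v_{j}}(f)).
\end{align*}
By Lemma~\ref{lem:shift}(i) and (iii),
$D_{\zeta v_{j}}\leq C(1+|\zeta|)^{2}E_{\Sigma_{j}}$. Hence
$V_{t\Id}\leq C\sum_{j}E_{\Sigma_{j}}$, and \eqref{eq:prox} gives the first
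claim.

For the second, Lemma~\ref{lem:shift}(i) reduces the problem to showing that
$D_{v}\leq C\,V_{t\Id}$ when $\nm{v}^{2}\leq t$. Let $\phi_{t}$ be the density of
$h\sim\mathcal{N}(0,t\Id)$, and let $\psi(y)=\E(f(\xi)\mid\xi+h=y)$. Multiply
\[
\{f(x+v)-f(x)\}^{2}\leq2\{f(x+v)-\psi(y)\}^{2}+2\{f(x)-\psi(y)\}^{2}
\]
by $\{\pi(x)\wedge\pi(x+v)\}\{\phi_{t}(y-x)\wedge\phi_{t}(y-x-v)\}$ and integrate
in $x$ and $y$. The second factor has integral at least $1/2$ in $y$, so
$D_{v}\leq8\,V_{t\Id}$.
\end{proof}

\subsection{Two matrix estimates}

The first estimate will produce strong forces. It is a truncated form of the
principle that a perturbed identity matrix has high rank \citep[see][]{alon}.

\begin{lem}\label{lem:rank}
Let $M$ be a $2d\times2d$ matrix of rank at most $d$, with $M_{ii}\geq1$ for all
$i$. Then $\sum_{i\neq j}(M_{ij}^{2}\wedge1)\geq d$.
\end{lem}

\begin{proof}
Let $q$ be the number of off-diagonal entries of modulus greater than one.
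Setting them to zero leaves a matrix of rank at most $d+q$, whose kernel has
dimension at least $d-q$. Its off-diagonal part $B$ satisfies
$\nm{Bx}\geq\nm{x}$ on that kernel, so $\sum_{i,j}B_{ij}^{2}\geq d-q$.
\end{proof}

The second estimate shows that, for most walkers, the thin directions of an
ensemble can be predicted from the other walkers. It uses the lower barrier of
\citet{bss}; see also \citet{sv}. For a positive definite $d\times d$ matrix
$G$, let $b(G)$ be the unique $b\in(0,\lambda_{\min}(G))$ with
$b\tr\{(G-b\Id)^{-1}\}=d$, and put
\[
R(G):=\frac{b(G)}{d}\,\{G-b(G)\Id\}^{-1}.
\]
Then $b(G)$ is nondecreasing in $G$, and $R(G)$ is positive definite with trace
one.

\begin{lem}\label{lem:barrier}
Let $G=\sum_{j}v_{j}v_{j}^{\T}$ be positive definite, and let
$G_{i}=G-v_{i}v_{i}^{\T}$. For all but at most $4d$ indices $i$, the matrix
$G_{i}$ is positive definite and
$v_{i}^{\T}R(G_{i})\,v_{i}\leq\lambda_{\min}(G_{i})/d$.
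\end{lem}

\begin{proof}
Put $b=b(G)$ and $q_{i}=v_{i}^{\T}(G-b\Id)^{-1}v_{i}$. Then
$\sum_{i}q_{i}=\tr\{G(G-b\Id)^{-1}\}=2d$, so $q_{i}\leq1/2$ with at most $4d$
exceptions. If $q_{i}\leq1/2$, then $G_{i}-b\Id\succeq(G-b\Id)/2$, and in
particular $G_{i}$ is positive definite. As $b(G_{i})\leq b$, we also have
$G_{i}-b(G_{i})\Id\succeq(G-b\Id)/2$. Hence
$v_{i}^{\T}R(G_{i})v_{i}\leq2q_{i}\,b(G_{i})/d\leq\lambda_{\min}(G_{i})/d$.
\end{proof}

\subsection{Dispersed and flat blocks}

In this subsection, take
\[
N=N_{0}:=16\,s\,d,\qquad\sigma=\sigma_{0}:=2^{-8}\,(s^{3}\kappa^{2}d)^{-1/2}.
\]
Divide the walkers into two \emph{blocks}, each made of $8d$ disjoint
\emph{groups} $S_{j}$ of size $s$. We use only the moves whose covariance comes
from a group, and write
\[
\cS(f):=\sum_{j=1}^{16d}\sum_{k\notin S_{j}}\cE_{k,S_{j}}(f).
\]
Group $j$ is \emph{short} if $Q_{S_{j}}\leq1$, and \emph{long} otherwise. Fix two
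walkers $a_{j},b_{j}$ in each group and put
$v_{j}:=(\sigma_{0}/s)(X_{a_{j}}-X_{b_{j}})$, so that
$v_{j}v_{j}^{\T}\preceq\Sigma_{S_{j}}$. A block is \emph{good} if the sum $G$ of
$v_{j}v_{j}^{\T}$ over its short groups satisfies
\[
G\succeq t_{0}\,\Id,\qquad t_{0}:=\frac{\sigma_{0}^{2}\,d}{18\,J^{2}s^{2}\kappa},\qquad J:=128.
\]
Note that $1/t_{0}=C\,s^{5}\kappa^{3}$. Let $\mathcal{A}_{1}$ be the event that
the first block has at least $2d$ long groups. Let $\mathcal{A}_{2}$ be the event
that it has fewer than $2d$ long groups and is not good.

\begin{lem}\label{lem:dispersed}
It holds that
$\int_{\mathcal{A}_{1}}f^{2}\,\dd\Pi\leq C\,\cS(f)+\nm{f}_{2}^{2}/4$.
\end{lem}

\begin{proof}
For $X\in\mathcal{A}_{1}$, select $2d$ long groups of the first block. In each,
choose walkers $p_{j},q_{j}$ attaining the diameter, and put
$y_{j}=X_{p_{j}}-X_{q_{j}}$. The matrix
\[
M_{ij}:=\ip{g_{p_{i}}-g_{q_{i}}}{y_{j}}/\nm{y_{j}}^{2}
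\]
has rank at most $d$, and $M_{ii}\geq1$ by strong convexity. By
\eqref{eq:sandwich},
\[
\ip{g_{k}}{y_{j}}^{2}/\nm{y_{j}}^{4}\leq\gamma\,F_{k,S_{j}}^{2}/Q_{S_{j}}^{2},
\qquad\gamma:=(s\kappa\sigma_{0})^{2}=2^{-16}/(s\,d).
\]
Lemma~\ref{lem:rank} therefore gives a curvature--force inequality for the
ensemble:
\begin{equation}\label{eq:cf}
\sum_{i\neq j}\ \sum_{k\in\{p_{i},q_{i}\}}
1\wedge\bigl(\gamma\,F_{k,S_{j}}^{2}/Q_{S_{j}}^{2}\bigr)\geq d/2,
\end{equation}
where $i,j$ range over the selected groups. There are at most $8d^{2}$ terms, so
those with $F_{k,S_{j}}<32\,Q_{S_{j}}$ contribute at most
$2^{13}\gamma d^{2}\leq d/4$.

For every group $j$ and walker $k\notin S_{j}$ of the first block, define
\[
w_{kj}:=\bigl\{1\wedge(\gamma\,F_{k,S_{j}}^{2})\bigr\}\,
\mathbf{1}\{F_{k,S_{j}}\geq32\,Q_{S_{j}}\}.
\]
Long groups have $Q_{S_{j}}>1$, so $\sum_{k,j}w_{kj}\geq d/4$ on
$\mathcal{A}_{1}$. Moreover, $w_{kj}\leq1$ and
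$w_{kj}\exp(-F_{k,S_{j}}/2)\leq3\gamma$. Apply Lemma~\ref{lem:descent} to each of
the at most $64\,s\,d^{2}$ weights, to obtain
\[
\int_{\mathcal{A}_{1}}f^{2}\,\dd\Pi
\leq\frac{4}{d}\bigl\{32\,\cS(f)+64\,s\,d^{2}\cdot48\,\gamma\,\nm{f}_{2}^{2}\bigr\}
=\frac{128}{d}\,\cS(f)+\frac{3}{16}\,\nm{f}_{2}^{2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:flat}
It holds that
$\int_{\mathcal{A}_{2}}f^{2}\,\dd\Pi\leq C\,s^{5}\kappa^{2}\,\cS(f)+\nm{f}_{2}^{2}/4$.
\end{lem}

\begin{proof}
For each group $i$ of the first block, let $G_{i}$ be the sum of
$v_{j}v_{j}^{\T}$ over the short groups $j\neq i$ of that block. Put
$\lambda_{i}=\lambda_{\min}(G_{i})$ and
\[
\mathcal{B}_{i}:=\{0<\lambda_{i}\leq t_{0},\ v_{i}^{\T}R(G_{i})\,v_{i}\leq\lambda_{i}/d\}.
\]
On $\mathcal{A}_{2}$ there are more than $6d$ short groups, so
$0<\lambda_{\min}(G)<t_{0}$ almost surely. By Lemma~\ref{lem:barrier},
$\sum_{i}\mathbf{1}_{\mathcal{B}_{i}}\geq2d$ almost surely on $\mathcal{A}_{2}$.

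Fix $i$ and all walkers but $a_{i}$. This fixes $G_{i}$, and we may assume that
$0<\lambda_{i}\leq t_{0}$. Write $R(G_{i})=\sum_{l}\rho_{l}u_{l}u_{l}^{\T}$ with
unit vectors $u_{l}$ and a probability vector $(\rho_{l})$. By Markov's
inequality,
\[
\mathbf{1}_{\mathcal{B}_{i}}\leq2\sum_{l}\rho_{l}\,
\mathbf{1}\{|\ip{X_{a_{i}}-X_{b_{i}}}{u_{l}}|\leq w\},\qquad
w^{2}:=\frac{2\,s^{2}\lambda_{i}}{\sigma_{0}^{2}\,d}.
\]
The choice of $t_{0}$ ensures that $9\kappa J^{2}w^{2}\leq1$, so
Lemma~\ref{lem:slab} applies to each slab. We bound $D_{3wu_{l}}$ by
Lemma~\ref{lem:frame} with $t=\lambda_{i}$, noting that
$w^{2}/\lambda_{i}=C\,s^{5}\kappa^{2}$. Integrating over the other walkers gives
\[
\int_{\mathcal{B}_{i}}f^{2}\,\dd\Pi
\leq C\,s^{5}\kappa^{2}\sum_{j\neq i}\cE_{a_{i},S_{j}}(f)+\frac{8}{J}\,\nm{f}_{2}^{2}.
\]
Sum over the $8d$ values of $i$ and divide by $2d$.
\end{proof}

A good block allows the other block to be resampled completely. The following
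two-block argument is borrowed from the theory of kinetically constrained models
\citep{cmrt}.

\begin{prop}\label{prop:blocks}
For $N=N_{0}$ and $\sigma=\sigma_{0}$, it holds that
$\Var_{\Pi}(f)\leq C\,s^{5}\kappa^{3}\,\cS(f)$.
\end{prop}

\begin{proof}
Write $X=(X',X'')$ for the two blocks, and let $\Gamma$ be the set of good
configurations of a block. Lemmas~\ref{lem:dispersed} and~\ref{lem:flat} give
\begin{equation}\label{eq:bad}
\int_{\{X'\notin\Gamma\}}f^{2}\,\dd\Pi\leq C\,s^{5}\kappa^{2}\,\cS(f)+\tfrac12\,\nm{f}_{2}^{2}.
\end{equation}
Taking $f=1$ shows that a block is good with probability at least $1/2$.

Let $X,Y$ be independent with law $\Pi$. When $X'\in\Gamma$,
Lemma~\ref{lem:frame} with $t=t_{0}$ applies to every walker of the second block.
The Efron--Stein inequality then gives
\[
\E\bigl(\mathbf{1}_{\Gamma}(X')\{f(X',X'')-f(X',Y'')\}^{2}\bigr)\leq C\,s^{5}\kappa^{3}\,\cS(f).
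\]
Exchanging the roles of the blocks, the same bound holds for
$\E(\mathbf{1}_{\Gamma}(Y'')\{f(X',Y'')-f(Y',Y'')\}^{2})$. Put
$\bar f=\E(f(Y)\mid Y\in\Gamma\times\Gamma)$. By Jensen's inequality and these two
bounds,
\[
\int_{\{X'\in\Gamma\}}(f-\bar f)^{2}\,\dd\Pi
\leq4\,\E\bigl(\mathbf{1}_{\Gamma}(X')\mathbf{1}_{\Gamma}(Y'')\{f(X)-f(Y)\}^{2}\bigr)
\leq C\,s^{5}\kappa^{3}\,\cS(f).
\]
Add \eqref{eq:bad}, applied to $f-\bar f$, and rearrange.
\end{proof}

\subsection{A two-sided spectral gap estimate}

\begin{thm}\label{thm:rate}
Let $U$ be $\kappa$-conditioned, let $N\geq16\,s\,d$, and let
$\sigma=\ell\,\kappa^{-1}d^{-1/2}$ with $\ell>0$. Then
\[
\frac{c(s,\ell)}{\kappa^{3}\,d\,N}\leq\Gap(P)\leq\frac{2\,\kappa}{d\,N},
\]
where $c(s,\ell)>0$ depends only on $s$ and $\ell$. For $\ell=2^{-8}s^{-3/2}$,
one can take $c(s,\ell)=1/(C\,s^{5})$. The upper bound holds for all $N$, $s$ and
$\sigma$.
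\end{thm}

\begin{proof}
First take $\sigma=\sigma_{0}$. Choose a uniformly random ordered list $I$ of
$N_{0}$ distinct walkers. Apply Proposition~\ref{prop:blocks} to these walkers
with the others held fixed, and average over the others and over $I$. Each of
the at most $16\,d\,N_{0}$ terms of $\cS$ averages to $\cE(f)$, so
\[
\E\bigl(\Var(f\mid I,(X_{j})_{j\notin I})\bigr)\leq C\,s^{5}\kappa^{3}\,d\,N_{0}\,\cE(f).
\]
In the Hoeffding decomposition of $f$, the index set of each nonconstant
component meets $I$ with probability at least $N_{0}/N$. The left-hand side is
therefore at least $(N_{0}/N)\Var_{\Pi}(f)$. This proves the lower bound at
$\sigma_{0}$.

For general $\ell$, put $j=\lceil\sigma_{0}/\sigma\rceil$ and indicate the scale
by a superscript. Since $\Sigma_{S}$ has rank at most $s-1$,
Lemma~\ref{lem:shift}(iv) and (i) give
\[
\cE^{\sigma_{0}}\leq(j\sigma/\sigma_{0})^{s-1}\,\cE^{j\sigma}
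\leq(j\sigma/\sigma_{0})^{s-1}\,j^{2}\,\cE^{\sigma}.
\]
The ratio $\sigma/\sigma_{0}$ depends only on $s$ and $\ell$.

For the upper bound, let $f_{1},\ldots,f_{d}$ be the coordinates of $X_{1}$. The
Cram\'er--Rao inequality gives $\Var_{\Pi}(f_{i})\geq1/\kappa$. By strong
convexity, $\pi(x)\wedge\pi(x+h)\leq e^{-\nm{h}^{2}/8}\,\pi(x+h/2)$. Hence
\[
\sum_{i}\cE(f_{i})\leq\frac{1}{2N}\,\sup_{h}\nm{h}^{2}e^{-\nm{h}^{2}/8}\leq\frac{2}{N}.\qedhere
\]
\end{proof}

\section{Examples}

\subsection{Targets with poor linear conditioning}

We take $s=2$ and $N\geq32\,d$, and count time in units of $N$ updates.

\begin{example}
Every Gaussian target $\mathcal{N}(m,M)$ has $\kappa=1$. With the scale
$\sigma=1.687\,d^{-1/2}$ recommended by \citet{chen}, Theorem~\ref{thm:rate}
shows that the relaxation time lies between two numerical multiples of $d$,
whatever $M$ may be.

Suppose that the walkers start independently from
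$\nu=\mathcal{N}(x_{0},r^{2}\Id)$, with $r^{2}\leq\lambda_{\min}(M)$. A Gaussian
integral gives
\[
\log\{1+\chi^{2}(\nu,\pi)\}\leq B:=(x_{0}-m)^{\T}M^{-1}(x_{0}-m)+\tfrac12\log\det(M/r^{2}).
\]
After $n$ updates, the $\chi^{2}$ divergence of the ensemble from $\Pi$ is at
most $\exp\{N B-2n\,\Gap(P)\}$. It is thus below $\varepsilon$ by time
$C\,d\,\{N B+\log(1/\varepsilon)\}$. The mismatch between the initial covariance
and $M$ enters only through a logarithm.
\end{example}

\begin{example}
Consider logistic regression with a design matrix $A$ of rank $d$, and a Gaussian
prior with precision $H=A^{\T}A/g$. The Hessian of the negative log-likelihood
lies between $0$ and $A^{\T}A/4$, so the posterior potential is
$(1+g/4)$-conditioned. At the scale of Theorem~\ref{thm:rate} with $\ell=1$, the
relaxation time is at most $C\,(1+g)^{3}d$, however collinear the covariates are.
\end{example}

\subsection{Nonconvex and nonsmooth perturbations}

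Suppose, as in \citet{tanchen}, that $-L\Id\preceq\nabla^{2}U\preceq L\Id$
everywhere and that $\nabla^{2}U\succeq m\Id$ outside a compact set $K$, where
$m>0$. Let $U_{t}$ be the convolution of $U$ with $\mathcal{N}(0,t\Id)$. Then
\[
|U_{t}-U|\leq L\,t\,d/2,\qquad
\bigl\{m-(L+m)\operatorname{vol}(K)\,t^{-d/2}\bigr\}\,\Id\preceq\nabla^{2}U_{t}\preceq L\Id.
\]
Taking $t$ large shows that Theorem~\ref{thm:threshold} applies to $U$.

The theorem also applies to $U=V+W$, where $V$ is $\kappa$-conditioned and $W$ is
Lipschitz. Indeed, the same convolution changes $W$ by a bounded amount and
leaves a Hessian of order $t^{-1/2}$. This covers finite Gaussian mixtures with a
common covariance, and nondegenerate Gaussian likelihoods with an $\ell^{1}$
penalty.

\subsection{Parallel updates}

Parallel implementations split the ensemble into two halves and update each in
turn using the other \citep{emcee}. Suppose that $S$ is the whole opposite half,
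and that $d\geq2$.

If the split is fixed, label the walkers so that both halves meet
$\{1,\ldots,d\}$. From the set $O$ of Lemma~\ref{lem:frozen}, a complete sweep
leaves the ensemble unchanged with probability at least $1-N\delta$. As $\Pi$ has
no atoms, the total variation distance after $n$ sweeps is at least
$(1-N\delta)^{n}$. Since $\delta$ can be arbitrarily small, this sampler is not
geometrically ergodic for any $N$.

If the split is redrawn uniformly for each sweep, both halves meet
$\{1,\ldots,d\}$ with probability at least $1-2^{1-d}$. The same argument shows
that any geometric rate $\rho$ per sweep satisfies $\rho\geq1-2^{1-d}$.

\section{Discussion}

A larger set $S$ gives a better covariance estimate at stationarity, but it also
lets a few outlying walkers spoil every proposal. The results above quantify this
cost: the gap vanishes when $s\geq N-d$, is at most $\exp(-s\,d/N)$ in general,
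and has the optimal dependence on $d$ when $s$ is fixed and $N\geq16\,s\,d$.
These are worst-case statements. The frozen ensembles are very unlikely under
$\Pi$, and a sampler with large $s$ may well perform adequately from a good
initialization.

Several quantitative questions remain. The constants in Theorem~\ref{thm:rate}
are far from practical values, and we do not claim that the powers of $\kappa$
and $s$ are sharp. For $d+s+1\leq N<16\,s\,d$ we obtain a positive gap but no
explicit lower bound, and the sharp order in $d$ is proved only for randomly
ordered updates. It would also be useful to allow superquadratic potentials. The
curvature would then depend on the position of the moving walker as well as on
the spread of its partners, and \eqref{eq:cf} would have to be combined with a
curvature--force profile of the kind used by \citet{power}.

\begin{thebibliography}{99}

\bibitem[Alon(2009)]{alon}
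N.~Alon. Perturbed identity matrices have high rank: proof and applications.
\emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem[Andrieu et~al.(2024)]{alpw}
C.~Andrieu, A.~Lee, S.~Power, and A.~Q. Wang. Explicit convergence bounds for
Metropolis Markov chains: isoperimetry, spectral gaps and profiles.
\emph{Ann. Appl. Probab.}, 34:4022--4071, 2024.

\bibitem[Ascolani et~al.(2024)]{alz}
F.~Ascolani, H.~Lavenant, and G.~Zanella. Entropy contraction of the Gibbs
sampler under log-concavity. arXiv:2410.00858, 2024.

\bibitem[Bakry et~al.(2008)]{bbcg}
D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of the
Poincar\'e inequality for a large class of probability measures.
\emph{Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem[Batson et~al.(2012)]{bss}
J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers.
\emph{SIAM J. Comput.}, 41:1704--1721, 2012.

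\bibitem[Baxendale(2005)]{baxendale}
P.~H. Baxendale. Renewal theory and computable convergence rates for
geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.}, 15:700--738, 2005.

\bibitem[Cancrini et~al.(2008)]{cmrt}
N.~Cancrini, F.~Martinelli, C.~Roberto, and C.~Toninelli. Kinetically constrained
spin models. \emph{Probab. Theory Related Fields}, 140:459--504, 2008.

\bibitem[Chen(2025)]{chen}
Yifan Chen. New affine invariant ensemble samplers and their dimensional scaling.
arXiv:2505.02987, 2025.

\bibitem[Chen et~al.(2022)]{ccsw}
Yongxin Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a
proximal algorithm for sampling. In \emph{Conference on Learning Theory}, 2022.

\bibitem[Cordero-Erausquin et~al.(2004)]{cfm}
D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey. The (B) conjecture for the
Gaussian measure of dilates of symmetric convex sets and related problems.
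\emph{J. Funct. Anal.}, 214:410--427, 2004.

\bibitem[Foreman-Mackey et~al.(2013)]{emcee}
D.~Foreman-Mackey, D.~W. Hogg, D.~Lang, and J.~Goodman. emcee: the MCMC hammer.
\emph{Publ. Astron. Soc. Pac.}, 125:306--312, 2013.

\bibitem[Garbuno-I\~nigo et~al.(2020)]{aldi}
A.~Garbuno-I\~nigo, N.~N\"usken, and S.~Reich. Affine invariant interacting
Langevin dynamics for Bayesian inference. \emph{SIAM J. Appl. Dyn. Syst.},
19:1633--1658, 2020.

\bibitem[Goodman and Weare(2010)]{gw}
J.~Goodman and J.~Weare. Ensemble samplers with affine invariance.
\emph{Commun. Appl. Math. Comput. Sci.}, 5:65--80, 2010.

\bibitem[Power(2026)]{power}
S.~Power. Robustness of random-walk Metropolis for steep potentials.
arXiv:2608.20279, 2026.

\bibitem[Roberts and Rosenthal(1997)]{rr}
G.~O. Roberts and J.~S. Rosenthal. Geometric ergodicity and hybrid Markov chains.
\emph{Electron. Commun. Probab.}, 2:13--25, 1997.

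\bibitem[Roberts and Tweedie(1996)]{rt96}
G.~O. Roberts and R.~L. Tweedie. Geometric convergence and central limit theorems
for multidimensional Hastings and Metropolis algorithms. \emph{Biometrika},
83:95--110, 1996.

\bibitem[Roberts and Tweedie(2001)]{rt01}
G.~O. Roberts and R.~L. Tweedie. Geometric $L^{2}$ and $L^{1}$ convergence are
equivalent for reversible Markov chains. \emph{J. Appl. Probab.}, 38A:37--41, 2001.

\bibitem[Srivastava and Vershynin(2013)]{sv}
N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with
$2+\varepsilon$ moments. \emph{Ann. Probab.}, 41:3081--3111, 2013.

\bibitem[Tan and Chen(2026)]{tanchen}
H.~Y. Tan and Yifan Chen. Geometric ergodicity of affine invariant ensemble
Langevin and its discrete time variants. arXiv:2609.03326, 2026.

\bibitem[ter Braak(2006)]{terbraak}
C.~J.~F. ter Braak. A Markov chain Monte Carlo version of the genetic algorithm
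differential evolution: easy Bayesian computing for real parameter spaces.
\emph{Stat. Comput.}, 16:239--249, 2006.

\end{thebibliography}
\end{document}
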